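\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Rips}{\textrm{Rips}}
\newcommand{\Cech}{\textrm{\v{C}ech}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Conditions for Homotopy Reconstruction via\\ the Vietoris-Rips Complex and the \v{C}ech Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Vietoris-Rips complex of a noisy finite sample is guaranteed to be homotopy equivalent to a compact target space in $\R^d$. Our conditions involve the dimension, the $\mu$-reach, the noise, the covering radius and the scale. They are necessary and sufficient for all $d\ge3$ and all $\mu\in(0,1]$, and for $d=2$ when $\mu\ge1/2$. Under a reach condition, the largest ratio of Hausdorff distance to reach that works in every dimension is $0.1382\cdots$, where $0.0785\cdots$ was known. Under a $\mu$-reach condition with $d\ge3$, a guarantee exists exactly when $\mu^2>(d-2)/(2d-2)$. We also obtain exact conditions for the Vietoris-Rips complex with varying radii under a reach condition, and for the \v{C}ech complex under a $\mu$-reach condition.
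\end{abstract}

\section{Introduction}

Recovering the topology of an unknown set $\X\subset\R^d$ from finitely many nearby data points $\cX$ is a basic problem of geometric inference. The usual estimators are the \v{C}ech complex, which records the intersections of balls around the data points, and the Vietoris-Rips complex, which needs only pairwise distances. Either can succeed only if the noise and the gaps in the data are small compared to the scale of the complex, and the scale is small compared to the features of $\X$.

For the Vietoris-Rips complex, qualitative guarantees go back to \cite{Hausmann,Latschev}; see \cite{Majhi,OW} for recent quantitative versions. For the \v{C}ech complex, conditions in terms of the reach were given in \cite{NSW}, and the optimal ones in \cite{Tight}. The $\mu$-reach, which allows corners, was introduced in \cite{CCL} and used for the \v{C}ech complex in \cite{CCL,ALS,Turner}. Attali, Lieutier and Salinas \cite{ALS} treated the Vietoris-Rips complex under reach and $\mu$-reach conditions. Kim, Shin, Chazal, Rinaldo and Wasserman \cite[Theorem 20]{KSCRW} raised the tolerated ratio of Hausdorff distance to reach from $0.0341\cdots$ to $0.0785\cdots$, and allowed the radii to vary. To our knowledge this is the best published ratio, and no matching obstruction was known.

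In this paper, we find the exact set of parameters for which the Vietoris-Rips complex is guaranteed to be correct (Theorem~\ref{thm:rips}). Two results lead to it. First, we give a criterion for homotopy equivalence that asks for just one vertex of each simplex to be near a given point, where a nerve argument would ask for all of them. Second, we construct a set of positive $\mu$-reach on which the resulting estimates cannot be improved. The same tools handle varying radii (Theorem~\ref{thm:weighted}) and the \v{C}ech complex (Theorem~\ref{thm:cech}).

Since our conditions are necessary, they contain every sufficient condition in the same parameters. Section~\ref{sec:discussion} compares them with earlier bounds and lists the cases we do not settle. All proofs are in the appendices.

\section{Background}

We write $\B(x,r)$ for an open Euclidean ball. For $A\subset\R^d$, we write $d_A$ for the distance function to $A$ and $S_A(n)=\sup_{a\in A}\ip an$ for its support function. Throughout, $d\ge2$ and
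\[
0<\mu\le1,\qquad \nu:=\sqrt{1-\mu^2},\qquad 0\le\epsilon<\tau,\qquad\delta>0,\qquad J_k:=\sqrt{\frac{k}{2(k+1)}} .
\]
Note that $1/2<J_d<1/\sqrt2$ and $J_{d-1}/J_d=\sqrt{1-1/d^2}$.

\subsection{Simplicial complexes}

\begin{definition}
Let $\cX\subset\R^d$ be finite, with radii $r=(r_x)_{x\in\cX}$. A set $\sigma\subset\cX$ is a simplex of $\Rips(\cX,r)$ if $\|x-x'\|<r_x+r_{x'}$ for all $x,x'\in\sigma$. It is a simplex of $\Cech(\cX,r)$ if $\bigcap_{x\in\sigma}\B(x,r_x)\ne\emptyset$. When $r$ is a number, all radii equal $r$.
\end{definition}

We identify a complex $K$ on $\cX$ with the space of probability vectors $z=(z_v)_{v\in\cX}$ whose support is a simplex, and we put $\ell(z):=\sum_v z_vv\in\R^d$.

The \emph{variance} of a convex combination $y=\sum\lambda_vv$ is $V:=\sum\lambda_v\|v-y\|^2$. For every $x\in\R^d$,
\begin{equation}\label{eq:var}
\sum_v\lambda_v\|x-v\|^2=V+\|x-y\|^2,\qquad V=\frac12\sum_{v\ne w}\lambda_v\lambda_w\|v-w\|^2 .
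\end{equation}
In particular, $V\le J_k^2D^2$ for a combination of at most $k+1$ points at mutual distances at most $D$. By Carath\'eodory's theorem, each point of $\conv\sigma$ is a combination of at most $d+1$ points of $\sigma$. A point of the boundary of $\conv\sigma$ in $\R^d$ needs at most $d$.

\subsection{The reach and the $\mu$-reach}

Let $\X$ be closed and $y\notin\X$. Let $\Gamma(y)$ be the set of points of $\X$ nearest to $y$, and let $\Theta(y)$ and $F(y)$ be the center and radius of its smallest enclosing ball. Then $\Theta(y)$ is the point of $\conv\Gamma(y)$ closest to $y$. The generalized gradient $\nabla_\X(y):=(y-\Theta(y))/d_\X(y)$ satisfies $\|\nabla_\X(y)\|^2=1-F(y)^2/d_\X(y)^2$.

\begin{definition}[\cite{CCL}]
The \emph{$\mu$-reach} of $\X$ is at least $\tau$ if $\|\nabla_\X(y)\|\ge\mu$, or equivalently $F(y)\le\nu\,d_\X(y)$, whenever $0<d_\X(y)<\tau$.
\end{definition}

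For $\mu=1$ this is the reach \cite{Federer}. In that case the nearest point projection $\pi_\X$ is continuous on $\{d_\X<\tau\}$.

\begin{definition}
A pair $(\X,\cX)$ in $\R^d$ is \emph{admissible} if $\X$ is a nonempty compact set of $\mu$-reach at least $\tau$, $\cX$ is finite, $d_\X\le\epsilon$ on $\cX$, and $d_\cX\le\delta$ on $\X$.
\end{definition}

Thus $\epsilon$ bounds the noise and $\delta$ is the covering radius, as in \cite{KSCRW}. A bound on the Hausdorff distance is the case $\epsilon=\delta$.

\section{Simplices near a set of positive $\mu$-reach}\label{sec:hull}

In this section $(\X,\cX)$ is admissible and $U:=\{d_\X<\tau\}$. We first need a version of the deformation retraction in \cite[Theorem 12]{KSCRW} that controls lengths. The construction is the usual one \cite{Grove,Turner}.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item[(i)] If $y\in U\setminus\X$ and $d_\X(y)\le b\le\tau$, there is a point $o$ with $d_\X(o)=b$ and $\|o-y\|\le(b-d_\X(y))/\mu$.
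\item[(ii)] For $0<\mu'<\mu$ there is a continuous map $(y,b)\mapsto\phi_b(y)$ on $U\times[0,\tau)$ such that $\phi_b(y)=y$ for $b\ge d_\X(y)$, and, for $0\le b'\le b\le d_\X(y)$,
\[
d_\X(\phi_b(y))=b,\qquad\|\phi_b(y)-\phi_{b'}(y)\|\le(b-b')/\mu' .
\]
\end{enumerate}
In particular, $\{d_\X\le\eta\}$ for $\eta<\tau$ and $U$ both deformation retract to $\X$.
\end{lemma}

All our conditions are expressed through one function. For $0<u\le\rho$, let
\begin{equation}\label{eq:Phi}
\Phi_u(\rho):=\max_{0\le h\le\sqrt{\rho^2-u^2}}\Big\{\rho-\sqrt{u^2+h^2}+\mu h\Big\}
=\begin{cases}\mu\sqrt{\rho^2-u^2},&\nu\rho\le u,\\ \rho-\nu u,&\nu\rho\ge u.\end{cases}
\end{equation}
The maximum is attained at $h(u,\rho):=\min\{\sqrt{\rho^2-u^2},\,\mu u/\nu\}$, with $1/0=\infty$, and there $\sqrt{u^2+h^2}=\min\{\rho,u/\nu\}$. The function $\Phi$ is continuous in $(\mu,u,\rho)$, nondecreasing in $\mu$ and strictly decreasing in $u$. In $\rho$ it increases strictly from $0$ to $\infty$. Also $\Phi_u(\rho)\le\rho-\nu u$.

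The next lemma is a convexity defect bound in the spirit of \cite{ALS}. Its case $\mu=1$ appears in \cite{KSCRW}.

\begin{lemma}\label{lem:hull}
Let $0<u\le\tau-\epsilon$. If $y$ is a convex combination of points of $\cX$ with variance at most $u^2$, then $d_\X(y)\le\tau-\Phi_u(\tau-\epsilon)$.
\end{lemma}

As in \cite{AAF,AM}, we map a complex to the target space by taking barycenters and retracting. The following criterion says when this gives a homotopy equivalence.

\begin{lemma}\label{lem:criterion}
Let $\eta\ge0$ and $\eta+\delta<\kappa\le\tau$. Let $Y:=\{d_\X\le\eta\}$ and let $\phi:U\to Y$ be a retraction. Let $K$ be a complex on $\cX$ with $\ell(K)\subset U$, and put $f:=\phi\circ\ell$. Suppose there are numbers $(\rho_v)_{v\in\cX}$ such that:
\begin{enumerate}
\item[(a)] each $z\in K$ has a vertex $v$ in its support with $\|f(z)-v\|<\rho_v$;
\item[(b)] if $y\in Y$, and $\sigma$ is empty or a simplex with $\|y-v\|<\rho_v$ for all $v\in\sigma$, then $\sigma\cup(\cX\cap\B(y,\kappa))$ is a simplex.
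\end{enumerate}
Then $K\simeq\X$.
\end{lemma}

\section{An extremal set of positive $\mu$-reach}\label{sec:extremal}

To show that our conditions are necessary, we need a target space that comes close to every vertex of a simplex, but contains no point close to all the vertices at once.

Fix a unit vector $e$. Let $b_1,\dots,b_d\in e^\perp$ be unit vectors forming a regular simplex centered at $0$. For $0<t<\tau$, put $H:=(\tau-t)/\mu$ and
\begin{equation}\label{eq:C}
C:=\bigcup_{0\le h\le H}\B(he,t+\mu h)=\conv\big(\B(0,t)\cup\B(He,\tau)\big).
\end{equation}

\begin{theorem}\label{thm:extremal}
Let $\mu\ge1/2$ and $0<J_dD\le\tau-\epsilon$. Put $u:=J_{d-1}D$ and $t:=\tau-\Phi_u(\tau-\epsilon)$. Define $\rho$ by $\Phi_u(\rho)=t$, and assume $\rho<D$. The points $v_j:=-ub_j$ form a regular simplex of edge length $D$. Let
\[
L:=\bigcap_{j=1}^d\B(v_j,\rho),\qquad Q:=\conv\big(L\cup\B(0,t)\big),\qquad\Omega:=Q\cup C .
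\]
Then $\R^d\setminus\Omega$ has $\mu$-reach at least $\tau$, and its distance to each $v_j$ is at most $\epsilon$.
\end{theorem}

For $\mu=1$, the set $\Omega$ is just the ball $\B(He,\tau)$. For $\mu<1$ it need not be convex, and the difficulty is to control the gradient at points whose nearest points lie on the crease $\partial Q\cap\partial C$.

\section{Homotopy reconstruction via the Vietoris-Rips complex and the \v{C}ech complex}\label{sec:main}

We now state the main result.

\begin{theorem}\label{thm:rips}
Let $d\ge3$, or let $d=2$ and $\mu\ge1/2$. Let $r>0$ and $u:=2J_{d-1}r$. Then $\Rips(\cX,r)\simeq\X$ for every admissible pair if and only if
\begin{gather}
2J_d\,r\le\tau-\epsilon,\tag{R1}\\
2J_d\,r\le2r-\delta,\tag{R2}\\
\Phi_u(\tau-\epsilon)+\Phi_u(2r-\delta)\ge\tau .\tag{R3}
\end{gather}
If the conditions fail, there is an admissible pair with $\X$ connected and $H_d(\Rips(\cX,r');\mathbb Z/2)\neq0$ for all $r'$ in a neighborhood of $r$.
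\end{theorem}

Under a reach condition, that is, for $\mu=1$, condition (R3) reads
\begin{equation}\label{eq:reach}
\sqrt{(\tau-\epsilon)^2-u^2}+\sqrt{(2r-\delta)^2-u^2}\ge\tau,\qquad u^2=\frac{2(d-1)}{d}\,r^2 .
\end{equation}
In this case we can also let the radii vary, which is the setting of \cite[Theorem 20]{KSCRW}.

\begin{theorem}\label{thm:weighted}
Let $\mu=1$, $d\ge2$ and $0<r_{\min}\le r_{\max}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Rips(\cX,(r_x))\simeq\X$ for every admissible pair and all radii $r_x\in[r_{\min},r_{\max}]$.
\item[(ii)] For both $r=r_{\min}$ and $r=r_{\max}$, conditions {\rm(R1)--(R3)} hold with $\delta+r-r_{\min}$ in place of $\delta$.
\end{enumerate}
\end{theorem}

For the \v{C}ech complex, the answer does not depend on the dimension.

\begin{theorem}\label{thm:cech}
Let $d\ge2$, $0<\mu\le1$ and $r>0$. Then $\Cech(\cX,r)\simeq\X$ for every admissible pair if and only if
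\[
r\le\tau-\epsilon\qquad\text{and}\qquad\Phi_r(\tau-\epsilon)+r-\delta\ge\tau .
\]
Such an $r$ exists if and only if $\tau+\delta\le\sqrt{1+\mu^2}\,(\tau-\epsilon)$.
\end{theorem}

\subsection{Conditions for homotopy reconstruction}

The counterexample in Theorem~\ref{thm:rips} depends on $r$, so one might hope to do better by choosing the scale after seeing the data. This does not enlarge the set of tolerable $(\epsilon,\delta)$.

\begin{corollary}\label{cor:allscales}
Let $d$ and $\mu$ be as in Theorem~\ref{thm:rips}. If no $r>0$ satisfies {\rm(R1)--(R3)}, there is a single admissible pair with $\Rips(\cX,r)\not\simeq\X$ for all $r>0$.
\end{corollary}

Next, corners that are too sharp defeat the Vietoris-Rips complex however good the sample is.

\begin{corollary}\label{cor:threshold}
Let $d\ge3$ and $\mu_d:=\sqrt{(d-2)/(2d-2)}$. If $\mu>\mu_d$, then for all sufficiently small $\epsilon/\tau$ and $\delta/\tau$ some $r$ satisfies {\rm(R1)--(R3)}. If $\mu\le\mu_d$, then for every $\delta>0$ there is an admissible pair with $\cX\subset\X$ and $\Rips(\cX,r)\not\simeq\X$ for all $r>0$.
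\end{corollary}

Since $J_d$ increases to $1/\sqrt2$, the conditions hold in all dimensions at once exactly when they hold with $J_d$ and $J_{d-1}$ both replaced by $1/\sqrt2$. For $\mu=1$ this dimension-free condition is
\begin{equation}\label{eq:free}
\sqrt{(\tau-\epsilon)^2-2r^2}+\sqrt{(2r-\delta)^2-2r^2}\ge\tau,\qquad\sqrt2\,r\le\min\{\tau-\epsilon,\,2r-\delta\}.
\end{equation}
We evaluate it in the three regimes considered in \cite{KSCRW}.

In the general case $\epsilon=\delta$, numerical maximization shows that \eqref{eq:free} has a solution up to $\epsilon/\tau=0.1382\cdots$. For example, $\epsilon=\delta=0.138\,\tau$ and $r=0.4426\,\tau$ satisfy it.

In the noiseless case $\epsilon=0$, put $\sqrt2\,r=\tau\sin\theta$. The condition becomes $\delta/\tau\le\sqrt2\sin\theta-2\sin(\theta/2)$. The right side has maximum $0.2381\cdots$, attained at $\cos(\theta/2)=(1+\sqrt{17})/(4\sqrt2)$.

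In the asymptotic case $\delta\to0$, the best choice is $r=(\tau-\epsilon)/2$, and the limiting ratio is $\epsilon/\tau=1-1/\sqrt2$.

\section{Discussion and Conclusion}\label{sec:discussion}

We first compare the tolerated ratios $d_H(\X,\cX)/\tau$ for the Vietoris-Rips complex under a reach condition, valid in all dimensions. By Corollary~\ref{cor:allscales}, the last column is optimal.
\begin{center}
\begin{tabular}{lccc}
 & \cite{ALS} & \cite{KSCRW} & this paper\\ \hline
general, $\epsilon=\delta$ & $0.0341\cdots$ & $0.0785\cdots$ & $0.1382\cdots$\\
noiseless, $\epsilon=0$ & & $0.1117\cdots$ & $0.2381\cdots$\\
asymptotic, $\delta\to0$ & & $0.0771\cdots$ & $0.2928\cdots$
\end{tabular}
\end{center}
In a fixed dimension the ratios are larger. For $d=3$ and $\epsilon=\delta$, condition \eqref{eq:reach} gives numerically $0.2392\cdots$. This exceeds the optimal ratio $3-\sqrt8=0.1715\cdots$ of the \v{C}ech complex, so in $\R^3$ the Vietoris-Rips complex has the stronger guarantee.

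Two of our three conditions have appeared before. Condition (R1) is the radius bound of \cite{KSCRW}, which was shown there to be tight for $d\le2$. Condition (R2) is the scale at which Wang and Zhou \cite{WZ} prove that dense subsets of normed spaces have contractible Vietoris-Rips complexes. Theorem~\ref{thm:rips} shows that both are necessary in every dimension $d\ge2$, and that (R3) is the only further requirement.

Second, we compare the results under a $\mu$-reach condition. The Vietoris-Rips bound of \cite{ALS} applies only for $\mu$ above roughly $0.91$, while \cite[Corollary 22]{KSCRW} asks for a sample of a double offset of $\X$. For samples of $\X$ itself, Corollary~\ref{cor:threshold} gives the exact threshold. It equals $1/2$ for $d=3$ and increases to $1/\sqrt2$.

For the \v{C}ech complex with $\epsilon=\delta$, Theorem~\ref{thm:cech} gives the ratio $\mu^2/(1+\sqrt{1+\mu^2})^2$. This is larger than the ratio $\mu^2/(4+2\mu)$ obtained by optimizing the radius in Turner's theorem \cite{Turner}. For $\mu=1$ it recovers the optimal condition of \cite{Tight}.

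Finally, some cases are not settled here. We do not determine the Vietoris-Rips conditions in the plane for $\mu<1/2$. We treat varying radii only for the Vietoris-Rips complex with $\mu=1$. We work with compact targets and finite samples, whereas \cite{KSCRW} allows closed discrete samples. Our counterexamples have interior points, so the smaller class of closed submanifolds may admit better bounds, as it does for the \v{C}ech complex when $\epsilon<\delta$ \cite{Tight}.

\begin{thebibliography}{99}\small
\bibitem{AAF} M.~Adamaszek, H.~Adams, F.~Frick. Metric reconstruction via optimal transport. \emph{SIAM J. Appl. Algebra Geom.} 2, 2018.
\bibitem{AM} H.~Adams, J.~Mirth. Metric thickenings of Euclidean submanifolds. \emph{Topology Appl.} 254, 2019.
\bibitem{Tight} D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson, M.~Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. \emph{SoCG} 2024. arXiv:2206.10485.
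\bibitem{ALS} D.~Attali, A.~Lieutier, D.~Salinas. Vietoris-Rips complexes also provide topologically correct reconstructions of sampled shapes. \emph{Comput. Geom.} 46, 2013.
\bibitem{CCL} F.~Chazal, D.~Cohen-Steiner, A.~Lieutier. A sampling theory for compact sets in Euclidean space. \emph{Discrete Comput. Geom.} 41, 2009.
\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93, 1959.
\bibitem{Grove} K.~Grove. Critical point theory for distance functions. \emph{Proc. Sympos. Pure Math.} 54, 1993.
\bibitem{Hausmann} J.-C.~Hausmann. On the Vietoris-Rips complexes and a cohomology theory for metric spaces. \emph{Ann. of Math. Stud.} 138, 1995.
\bibitem{Kahle} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.} 309, 2009.
\bibitem{KSCRW} J.~Kim, J.~Shin, F.~Chazal, A.~Rinaldo, L.~Wasserman. Homotopy reconstruction via the Cech complex and the Vietoris-Rips complex. \emph{SoCG} 2020. arXiv:1903.06955.
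\bibitem{Latschev} J.~Latschev. Vietoris-Rips complexes of metric spaces near a closed Riemannian manifold. \emph{Arch. Math.} 77, 2001.
\bibitem{Majhi} S.~Majhi. Demystifying Latschev's theorem: manifold reconstruction from noisy data. arXiv:2305.17288.
\bibitem{NSW} P.~Niyogi, S.~Smale, S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.} 39, 2008.
\bibitem{OW} S.~Oudot, L.~Waas. Function-Rips complexes in persistent homotopy theory: stability and persistent Latschev theorems. arXiv:2603.23460.
\bibitem{Turner} K.~Turner. Cone fields and topological sampling in manifolds with bounded curvature. arXiv:1112.6160.
\bibitem{WZ} Q.~Wang, L.~Zhou. Vietoris-Rips contractibility for dense subsets of finite-dimensional normed spaces. arXiv:2406.08664.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:hull}}

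\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Fix $\mu'<\mu$ and $y\in U\setminus\X$. Since $\Theta(y)$ is the point of $\conv\Gamma(y)$ closest to $y$, the unit vector $w=-\nabla_\X(y)/\|\nabla_\X(y)\|$ satisfies $\ip w{x-y}\ge\mu\,d_\X(y)$ for all $x\in\Gamma(y)$. Limits of nearest points are nearest points, so the same $w$ works near $y$ with $\mu'$ in place of $\mu$. A partition of unity gives a smooth vector field $W$ on $U\setminus\X$ with $\|W\|\le1$ and $\ip{W(y)}{x-y}\ge\mu'd_\X(y)$ for all $x\in\Gamma(y)$.

For $x\in\Gamma(y)$ we have $d_\X\le\|\cdot-x\|$, with equality at $y$. Hence the upper right derivative of $d_\X$ along an integral curve is at most $-\mu'$. The sets $\{b'\le d_\X\le b\}$ with $0<b'\le b<\tau$ are compact. So every maximal integral curve crosses each level in $(0,\tau)$ exactly once, at a time that is continuous in the starting point and the level. Its length between the levels $b$ and $b'$ is at most $(b-b')/\mu'$.

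Following the curve backwards gives (i) for $b<\tau$ with $\mu'$ in place of $\mu$. The general case follows by compactness. Following it forwards defines $\phi_b(y)$ for $0<b<d_\X(y)$. By the length bound, $\phi_b$ converges uniformly as $b\to0$, and the limit is $\phi_0$. The homotopy $(y,\lambda)\mapsto\phi_{(1-\lambda)d_\X(y)}(y)$ gives the deformation retractions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
By \eqref{eq:var}, every point $o$ satisfies
\begin{equation}\label{eq:upper}
d_\X(o)\le\epsilon+\sqrt{u^2+\|o-y\|^2}.
\end{equation}
Let $h:=h(u,\tau-\epsilon)$ and $b:=\epsilon+\sqrt{u^2+h^2}\le\tau$. The claimed bound equals $b-\mu h$, which is positive. If $h=0$, take $o=y$. Otherwise $d_\X(y)\le\epsilon+u<b$. If $d_\X(y)>b-\mu h$, then Lemma~\ref{lem:flow}(i) gives $o$ with $d_\X(o)=b$ and $\|o-y\|<h$. This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
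Write $a_+:=\max\{a,0\}$. Define continuous maps $g:Y\to K$ and $\psi:K\to K$ by normalizing the weights
\[
g(y)_p\propto(\kappa-\|y-p\|)_+,\qquad\psi(z)_v\propto z_v\,(\rho_v-\|f(z)-v\|)_+ .
\]
The first weights do not all vanish because $d_\cX\le\eta+\delta<\kappa$ on $Y$, and their support is a simplex by (b). The second weights do not all vanish by (a).

The support of $\psi(z)$ lies in the support of $z$, so $\psi\simeq\mathrm{id}_K$ by a linear homotopy. By (b), the supports of $\psi(z)$ and $g(f(z))$ together form a simplex, so $\psi\simeq g\circ f$ by another linear homotopy. Hence $g\circ f\simeq\mathrm{id}_K$.

For $x\in\X$, the segment from $x$ to $\ell(g(x))$ lies in $\B(x,\kappa)\subset U$. Applying $\phi$ to these segments shows that $f\circ g\circ\iota\simeq\iota$, where $\iota:\X\to Y$ is the inclusion. By Lemma~\ref{lem:flow}, $\iota$ is a homotopy equivalence. Therefore $f\circ g\simeq\mathrm{id}_Y$, and $K\simeq Y\simeq\X$.
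\end{proof}

\section{Proofs for Section~\ref{sec:extremal}}\label{app:extremal}

We call the hyperplanes $(b_j-b_k)^\perp$, $j\ne k$, \emph{walls}. Each wall contains the axis $\R e$. The sets $L$, $Q$ and $C$ are open, convex, and invariant under reflection in each wall. The sets $L$ and $Q$ are also invariant under reflection in $e^\perp$. We begin with a fact about $C$ that holds for every $\mu$.

\begin{claim}\label{cl:cone}
Let $0<u<\tau-\epsilon$, $t:=\tau-\Phi_u(\tau-\epsilon)$ and $h^*:=h(u,\tau-\epsilon)$. For $v\in e^\perp$ with $\|v\|=u$, let $n^*:=(v-h^*e)/\|v-h^*e\|$. Then $0<t<\tau$ and
\[
0<h^*\le\sqrt{(\tau-\epsilon)^2-u^2}\le H,\qquad\B\big(h^*e,\sqrt{u^2+h^{*2}}\big)\subset C,\qquad S_C(n^*)=\ip v{n^*}+\epsilon .
\]
\end{claim}

\begin{proof}
By \eqref{eq:Phi}, we have $t+\mu h^*=\epsilon+\|v-h^*e\|$ and $\mu H=\Phi_u(\tau-\epsilon)\ge\mu\sqrt{(\tau-\epsilon)^2-u^2}$. This gives everything but the last identity. With $\mu':=-\ip{n^*}e$, we have $S_C(n^*)=\max_{0\le h\le H}\{t+(\mu-\mu')h\}$. Either $\mu'=\mu$, or $\mu'<\mu$ and $h^*=H$. In both cases the maximum is attained at $h^*$, where it equals $\ip{h^*e}{n^*}+\epsilon+\|v-h^*e\|=\ip v{n^*}+\epsilon$.
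\end{proof}

For the rest of this appendix we assume the hypotheses of Theorem~\ref{thm:extremal}, and we take $v=v_1$ in Claim~\ref{cl:cone}.

\begin{claim}\label{cl:Q}
\begin{enumerate}
\item[(i)] If $n$ is a unit vector with $\ip n{b_j}\ge\nu$ for some $j$, then $S_Q(n)=t$.
\item[(ii)] If $\B(z,g)\subset Q$ with $g>0$, then $g\le t-\mu\|z\|$.
\item[(iii)] If $q\in\overline Q$ and $\ip qe\ge0$, then $q\in C$.
\item[(iv)] If $\zeta$ is sufficiently small and $\ip\zeta{n^*}\ge0$, then $v_1+\zeta+\epsilon n^*\notin\Omega$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Since $S_Q=\max\{S_L,t\}$ on unit vectors, we must show $S_L(n)\le t$. Write $n=\mu'\xi+\nu'b_j$ with $\xi\perp b_j$ a unit vector, $0\le\mu'\le\mu$ and $\nu'=\sqrt{1-\mu'^2}$. Let $p\in L$. Then $\|p+ub_j\|<\rho$, and averaging over all the vertices gives $\|p\|^2+u^2<\rho^2$. So $k:=u+\ip p{b_j}_+$ satisfies $\ip p\xi^2+k^2<\rho^2$. Hence
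\[
\ip pn\le\max_{u\le k\le\rho}\big\{\mu'\sqrt{\rho^2-k^2}+\nu'(k-u)\big\}.
\]
The maximum is attained at $k=\max\{u,\nu'\rho\}$. It equals \eqref{eq:Phi} with $\mu'$ in place of $\mu$, so it is at most $\Phi_u(\rho)=t$.

(ii) Since $\sum b_j=0$, some $b_j$ has $\ip z{b_j}\ge0$. The vectors in (i) include all those within angle $\pi/2-\arccos\mu$ of $b_j$. So one of them satisfies $\ip zn\ge\mu\|z\|$, and $\ip zn+g\le S_Q(n)=t$.

(iii) Let $p\in\overline L$, let $p_e:=\ip pe$, and let $\alpha:=\|p-p_ee\|$. The simplex $\conv\{b_j\}$ has inradius $1/(d-1)$ in $e^\perp$, so $\ip p{b_j}\ge\alpha/(d-1)$ for some $j$. From $\|p+ub_j\|^2<D^2=2u^2d/(d-1)$ we obtain
\begin{equation}\label{eq:spindle}
\|p\|^2-u^2<\frac{2u}{d-1}\,(u-\alpha).
\end{equation}
In particular, $\alpha<u$ and $\|p\|^2<\omega^2u^2$, where $\omega:=\sqrt{(d+1)/(d-1)}$. Also, $\mu\ge1/d$ and $J_dD\le\tau-\epsilon$ give $h^*\ge u/\sqrt{d^2-1}$.

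Suppose $p_e\ge0$ and $\|p\|^2-u^2\ge2h^*p_e$. Then \eqref{eq:spindle} gives $p_e<\omega(u-\alpha)\le\omega u$. Consequently
\[
\|p\|^2-u^2=p_e^2-(u-\alpha)(u+\alpha)<\Big(\omega-\frac1\omega\Big)u\,p_e=\frac{2u\,p_e}{\sqrt{d^2-1}}\le2h^*p_e,
\]
a contradiction. Thus the half $\{p_e\ge0\}$ of $\overline L$ lies in $\B(h^*e,\sqrt{u^2+h^{*2}})\subset C$. The same half of $\overline{\B(0,t)}$ lies in $\B(he,t+\mu h)\subset C$ for small $h>0$.

Now $q$ is a convex combination of a point of $\overline L$ and a point of $\overline{\B(0,t)}$. Both sets are convex and symmetric about $e^\perp$. So we may replace the $e$-coordinates of the two points by a common multiple, with factor in $[0,1]$, of their absolute values, without changing $q$. Both points then lie in $C$, and so does $q$.

(iv) Let $x^*:=v_1+\epsilon n^*$ and $\nu':=\ip{v_1}{n^*}/u$, so that $\nu\le\nu'$ and $0<\nu'<1$. By Claim~\ref{cl:cone},
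\[
\ip{x^*}{n^*}=\nu'u+\epsilon=S_C(n^*)\ge t .
\]
Hence $x^*+\zeta\notin C$. If $d=2$, then $v_1/u=b_2$, so $S_Q(n^*)=t$ by (i), and $x^*+\zeta\notin Q$.

If $d\ge3$, we show that $x^*\notin\overline Q$. When $\epsilon<u$, the number $\ip{x^*}{v_1/u}=u+\nu'\epsilon$ exceeds $\nu'u+\epsilon\ge t$. It also exceeds $S_L(v_1/u)$, because $\alpha<u$ on $\overline L$. When $\epsilon\ge u$, we have $\|x^*\|^2\ge2u^2\ge\omega^2u^2>\|p\|^2$ for all $p\in\overline L$. Moreover $\|x^*\|>\ip{x^*}{n^*}\ge t$, since $x^*$ is not parallel to $n^*$.
\end{proof}

The next claim places every inscribed ball of $\Omega$ between a point, a ball of $Q$ and a ball of $C$. Nearest points now refer to $\R^d\setminus\Omega$.

\begin{claim}\label{cl:triangle}
Every $y\in\Omega$ is a convex combination $y=\lambda_0x+\lambda_1z_1+\lambda_2z_2$ with $x\in\Gamma(y)$, such that:
\begin{itemize}
\item if $\lambda_1>0$, then $\B(z_1,\|x-z_1\|)\subset Q$;
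\item if $\lambda_2>0$, then $z_2=he$ and $\|x-z_2\|=t+\mu h$ for some $h\in[0,H]$.
\end{itemize}
\end{claim}

\begin{proof}
By compactness, the set of $y$ with this property is closed in $\Omega$. So we may assume that $y$ lies on no wall. Let $x\in\Gamma(y)$. If $x\in\partial Q$, let $n_1$ be an outer unit normal of $Q$ at $x$. If $x\in\partial C$, then $x$ lies on the boundary of one of the balls in \eqref{eq:C}, with center $z_2$, and the outer unit normal $n_2$ of $C$ at $x$ is the direction of $x-z_2$. When $x$ is not on one of the two boundaries, we omit the corresponding terms below.

Near $x$, the points $x'$ with $\ip{x'-x}{n_i}\ge0$ for $i=1,2$ lie outside $\Omega$. Since $x$ is a nearest point, Farkas' lemma gives
\begin{equation}\label{eq:kkt}
x-y=A_1n_1+A_2n_2,\qquad A_1,A_2\ge0 .
\end{equation}
Suppose $x$ lay on a wall. Then $n_2$ would lie in that wall. We could choose $n_1$ in it too, by averaging $n_1$ with its mirror image; the average is nonzero because $\ip x{n_1}\ge t$. By \eqref{eq:kkt}, $y$ would lie on the wall. So $x$ lies on no wall. Moreover, $x$ and $y$ are on the same side of each wall, since otherwise the mirror image of $x$ would be nearer to $y$.

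For $x\in\partial Q$, we now find a ball in $Q$ that is centered on a wall and has normal $n_1$ at $x$. Write $x=(1-\lambda)p+\lambda tn_1$ with $\lambda\in[0,1]$, where, if $\lambda<1$, $p\in\partial L$ and $n_1$ is an outer normal of $L$ at $p$. If $\lambda=1$, take $\B(0,t)$. Otherwise define a point $z$ on a wall as follows. If $p$ is on a wall, let $z:=p$. If not, $p$ has a unique farthest vertex $v_j$, and $n_1=(p-v_j)/\rho$. Let $z$ be the first point of the segment from $p$ to $v_j$ at which another vertex is as far away as $v_j$. In both cases $p=z+gn_1$ with $g\ge0$ and $\B(z,g)\subset L$. The required ball has center $z_1:=(1-\lambda)z$ and radius $(1-\lambda)g+\lambda t$. The radius is positive because $x$ is on no wall.

Now \eqref{eq:kkt} reads $y=\lambda_0x+\lambda_1z_1+\lambda_2z_2$ with $\lambda_1,\lambda_2\ge0$ and $\lambda_0=1-\lambda_1-\lambda_2$. Some wall contains both $z_1$ and $z_2$. The points $x$ and $y$ lie strictly on the same side of it, so $\lambda_0>0$.
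\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The bound on the distance to $v_j$ follows from Claim~\ref{cl:Q}(iv) with $\zeta=0$ and symmetry. Let $y\in\Omega$ be at distance $\beta<\tau$ from $\R^d\setminus\Omega$. We must show $F(y)\le\nu\beta$. We use twice that, for a unit vector $w$, the cap
\[
\{x':\|x'-z\|=g,\ \ip{x'-z}w\ge\mu g\}
\]
lies in the closed ball with center $z+\mu gw$ and radius $\nu g$.

Take the representation of Claim~\ref{cl:triangle}, and put $z_0:=x$ and $g_i:=\|x-z_i\|$. The expression $\|x'-z\|^2-\|x-z\|^2$ is affine in $z$. So for every $x'\in\Gamma(y)$,
\[
0=\|x'-y\|^2-\beta^2=\sum_{i=0}^2\lambda_i\big(\|x'-z_i\|^2-g_i^2\big).
\]
All terms are nonnegative because $x'\notin\Omega$. Hence $\|x'-z_i\|=g_i$ whenever $\lambda_i>0$. There are three cases.

\emph{Case 1: $\lambda_0>0$, or $\lambda_1>0$ and $g_1=0$.} Then $\Gamma(y)=\{x\}$ and $F(y)=0$.

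\emph{Case 2: $\lambda_0=\lambda_1=0$.} Then $y=he$ and $\beta=t+\mu h$, so $h<H$. A point $x'\in\Gamma(y)$ satisfies $\|x'-h'e\|\ge t+\mu h'$ for $h\le h'\le H$, with equality at $h'=h$. Differentiating gives $\ip{x'-y}{-e}\ge\mu\beta$. So $F(y)\le\nu\beta$.

\emph{Case 3: $\lambda_0=0$, $\lambda_1>0$ and $g_1>0$.} Each $x'\in\Gamma(y)$ lies on $\partial\B(z_1,g_1)$ and outside $Q$. So $x'\in\partial Q$, with outer normal $n':=(x'-z_1)/g_1$. Using Claim~\ref{cl:Q}(ii),
\begin{equation}\label{eq:cap}
\ip{z_1}{n'}=S_Q(n')-g_1\ge t-g_1\ge\mu\|z_1\| .
\end{equation}
If $z_1\ne0$, this places $\Gamma(y)$ in a cap, so $F(y)\le\nu g_1$. If $z_1=0$, then $g_1=t$, and the argument of Case~2 with $h=0$ gives the same bound.

It remains to show that $g_1\le\beta$. Let $n_1:=(x-z_1)/g_1$. Since $x\in\overline Q\setminus C$, Claim~\ref{cl:Q}(iii) gives $\ip xe<0$. The mirror image of $x$ in $e^\perp$ also lies in $\overline Q$, which forces $\ip e{n_1}\le0$. So $\ip{z_2}{n_1}\le0$ if $\lambda_2>0$, while $\ip{z_1}{n_1}\ge0$ by \eqref{eq:cap}. Therefore
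\[
\beta\ge\ip{x-y}{n_1}=g_1+\lambda_2\ip{z_1-z_2}{n_1}\ge g_1 .\qedhere
\]
\end{proof}

If $Q$ is deleted from the last two proofs, only Cases 1 and 2 occur. Hence $\R^d\setminus C$ has $\mu$-reach at least $\tau$ for all $\mu\in(0,1]$ and $0<t<\tau$.

\section{Proofs for Section~\ref{sec:main}}

Throughout, $s:=2r$. We first record a consequence of $\Phi_u(\rho)\le\rho-\nu u$. If $\Phi_u(\tau-\epsilon)+\Phi_u(\rho)\ge\tau$, then $\rho\ge2\nu u$. If in addition $\rho<u/J_{d-1}$, then $2\nu J_{d-1}<1$, that is,
\begin{equation}\label{eq:mud}
\mu>\mu_d=\sqrt{\frac{d-2}{2d-2}} .
\end{equation}
For $d\ge3$ this gives $\mu>1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:rips}, sufficiency]
By \eqref{eq:mud} with $\rho=s-\delta$, or by hypothesis when $d=2$, we have $\mu\ge1/2\ge1/d$. Hence $u/\nu\ge J_ds$. Put
\[
h:=h(u,s-\delta),\qquad\rho':=\sqrt{u^2+h^2}=\min\{s-\delta,u/\nu\},\qquad\eta:=s-\delta-\rho'\ge0 .
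\]
By (R2), $\rho'\ge J_ds>s/2$. By (R3), $\tau-\Phi_u(\tau-\epsilon)\le\Phi_u(s-\delta)=\eta+\mu h$.

Let $K:=\Rips(\cX,r)$. Since $\cX$ is finite, all simplices have diameter at most some $D<s$. So we can choose $\mu'<\mu$ and $\rho''$ with
\[
\max\Big\{\frac s2,\ J_dD,\ \sqrt{J_{d-1}^2D^2+(\mu h/\mu')^2}\Big\}<\rho''<\rho' .
\]
We apply Lemma~\ref{lem:criterion} with $\phi=\phi_\eta$, $\rho_v=\rho''$ and $\kappa=s-\rho''$. We have $\eta+\delta<\kappa<s/2<\tau$ by (R1). Each point of $\ell(K)$ is within $J_dD<\tau-\epsilon$ of a vertex, so $\ell(K)\subset U$. Condition (b) follows from $\rho''+\kappa=s$ and $2\kappa<s$.

For (a), let $z\in K$ have support $\sigma$, and put $y:=\ell(z)$ and $x:=\phi_\eta(y)$. If $x\in\conv\sigma$, then some vertex of $\sigma$ is within $J_dD<\rho''$ of $x$.

Otherwise the path $b\mapsto\phi_b(y)$, $\eta\le b\le d_\X(y)$, meets the boundary of $\conv\sigma$ at a point $y'=\phi_b(y)$. This point is a combination of at most $d$ vertices, with variance at most $J_{d-1}^2D^2\le u^2$. Lemma~\ref{lem:hull} gives $b=d_\X(y')\le\eta+\mu h$, so $\|x-y'\|\le\mu h/\mu'$. By \eqref{eq:var}, one of these vertices $v$ satisfies
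\[
\|x-v\|^2\le J_{d-1}^2D^2+(\mu h/\mu')^2<\rho''^2 .\qedhere
\]
\end{proof}

For necessity we use a standard source of homology in clique complexes: a cross-polytope with a facet that is a maximal simplex (see, e.g., \cite{Kahle}). An admissible $\X$ is homotopy equivalent to an open subset of $\R^d$ by Lemma~\ref{lem:flow}, so $H_d(\X;\mathbb Z/2)=0$.

\begin{claim}\label{cl:cross}
Let $\Omega$ be a bounded open set, possibly empty, whose complement has $\mu$-reach at least $\tau$. Let $v_0,\dots,v_d,w_0,\dots,w_d$ be distinct points within distance $\epsilon$ of $\R^d\setminus\Omega$. Suppose that:
\begin{enumerate}
\item[(a)] $\|v_i-w_i\|>s$ for all $i$, and all other pairwise distances are less than $s$;
\item[(b)] for each $x\notin\Omega$ there is a $v_i\ne x$ with $\|x-v_i\|>s-\delta$ and $x+\lambda(x-v_i)\notin\Omega$ for all $\lambda\ge0$.
\end{enumerate}
Then there is an admissible pair with $\X$ connected and $H_d(\Rips(\cX,r');\mathbb Z/2)\ne0$ for all $r'$ near $r$.
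\end{claim}

\begin{proof}
Let $\X:=\overline{\B(0,M)}\setminus\Omega$ with $M$ large. Its $\mu$-reach is at least $\tau$. It is connected, because the rays in (b) join each of its points to the outer sphere.

For $x\in\X$, take $v_i$ as in (b). If $\|x-v_i\|>s$, let $p:=x$. Otherwise move along the ray to a point $p\in\X$ with $\|p-v_i\|>s$ and $\|p-x\|<\delta$. Finitely many of the balls $\B(p,\delta)$ cover $\X$. Let $\cX$ consist of their centers, the $v_i$ and the $w_i$.

For $r'$ near $r$, the $v_i$ and $w_i$ span the boundary of a cross-polytope. This is a $d$-cycle modulo $2$ that contains $\sigma=\{v_0,\dots,v_d\}$. Every other point of $\cX$ is nonadjacent to some $v_i$. So $\sigma$ is a face of no $(d+1)$-simplex, and the cycle is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rips}, necessity]
In each case we verify the hypotheses of Claim~\ref{cl:cross}. We take $D<s$ close to $s$, so that in particular $D>s-\delta$ and $J_dD>s/2$.

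\emph{Failure of {\rm(R1)} or {\rm(R2)}.} Let $v_0,\dots,v_d$ form a regular simplex centered at $0$, with edge length $D$ and circumradius $R:=J_dD$. Let $w_i:=-v_i$. Then (a) holds, since $2R>s$ and $\|v_i-w_j\|^2=2R^2(1-1/d)<D^2$ for $i\ne j$. The vertex $v_i$ farthest from a point $x$ satisfies $\ip x{v_i}\le-R\|x\|/d$, so
\[
\|x-v_i\|^2\ge\|x\|^2+R^2+2R\|x\|/d .
\]
If (R2) fails, we may assume $R>s-\delta$, and we take $\Omega=\emptyset$. If (R1) fails, we may assume $R+\epsilon>\tau$, and we take $\Omega=\B(0,R+\epsilon)$. Then $x\notin\Omega$ gives $\|x-v_i\|\ge D$ and $\ip x{x-v_i}>0$. In both cases (b) holds.

\emph{Failure of {\rm(R3)} only.} Now write $u:=J_{d-1}D$, and define $t$ and $\rho$ as in Theorem~\ref{thm:extremal}. For $D$ close to $s$, the failure of (R3) means that $\rho>s-\delta$.

Increasing $\mu$ or $\tau$, or decreasing $\epsilon$, only shrinks the class of admissible pairs and preserves (R1). As $(\mu,\epsilon,\tau)$ moves to $(1,0,\infty)$, the number $\rho$ varies continuously and tends to $u$, and $u<s-\delta$ by (R2). So we may assume $s-\delta<\rho<D$. Then $\mu\ge1/2$, by \eqref{eq:mud} or by hypothesis. Let $\Omega$ and $v_1,\dots,v_d$ be given by Theorem~\ref{thm:extremal}.

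For (b), let $x\notin\Omega$, and choose $j$ maximizing $\ip x{b_j}$. Then $v_j$ is a farthest vertex from $x$, and $\|x-v_j\|\ge\rho>s-\delta$ because $x\notin L$. For $A=Q$ or $A=C$, there is a unit vector $n$ with $\ip xn\ge S_A(n)>0$. Choose $k$ maximizing $\ip n{b_k}$. If $k\neq j$, reflect $n$ in the wall $(b_j-b_k)^\perp$; this keeps $S_A(n)$ and does not decrease $\ip xn$. So we may assume $\ip n{b_j}\ge0$. Then $\ip{x-v_j}n>0$, and the ray in (b) misses $A$.

It remains to choose $v_0$ and the $w_i$. Let $h:=h(u,\rho)>0$ and $y:=-he$. The points $v_1,\dots,v_d$ lie on the sphere $\Sigma$ with center $y$ and radius $\rho':=\min\{\rho,u/\nu\}$. We have $s/2<\rho'<s$, since $\rho>s-\delta\ge J_ds$ and $u/\nu\ge J_dD$. For $v\in\Sigma$, put
\[
w(v):=y+(s-\rho')\,\frac{y-v}{\rho'} .
\]
Then $\|w(v)-v\|=s$. For $v'\in\Sigma\setminus\{v\}$, we have $\|w(v)-v'\|<s$ and $\|w(v)-w(v')\|\le2(s-\rho')<s$.

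We check that $w(v_j)\notin\overline\Omega$. Let $n:=\nu b_j-\mu e$ and $n_j:=(y-v_j)/\rho'$. Then $S_C(n)=t$, and $S_Q(n)=t$ by Claim~\ref{cl:Q}(i). Also
\[
t=\rho-\rho'+\mu h,\qquad\ip{w(v_j)}n=\mu h+(s-\rho')\ip{n_j}n .
\]
If $\rho'=\rho$, we use $\ip{n_j}n>0$. If $\rho'<\rho$, then $n_j=n$, and we use $s>\rho$. In both cases $\ip{w(v_j)}n>t$.

The vector $n^*$ of Claim~\ref{cl:Q}(iv) is not normal to $\Sigma$ at $v_1$, because $h,h^*>0$. So there are points $v_0\in\Sigma\setminus\{v_1\}$, arbitrarily close to $v_1$, with $\ip{v_0-v_1}{n^*}\ge0$. Take one so close that it is within $\epsilon$ of $\R^d\setminus\Omega$ by Claim~\ref{cl:Q}(iv), that $w(v_0)\notin\overline\Omega$, and that $\|v_0-v_j\|<s$ for all $j$. Finally, obtain $w_i$ by moving $w(v_i)$ slightly away from $v_i$. Then (a) holds and $w_i\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose (ii) fails for $r\in\{r_{\min},r_{\max}\}$. Take the configuration of the previous proof with $\delta+r-r_{\min}$ in place of $\delta$. Give the $v_i$ and $w_i$ radius $r$, and all other points radius $r_{\min}$. Condition (b) of Claim~\ref{cl:cross} now provides $\|x-v_i\|>r+r_{\min}-\delta$. In the proof of that claim it is now enough to have $\|p-v_i\|>r+r_{\min}$, which takes a move of less than $\delta$. So (i) fails.

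Now assume (ii), and let $K$ be the weighted complex. Put $c:=r_{\min}-\delta$, which is positive by (R2). By (R1) for $r_{\max}$, we have $\ell(K)\subset U$. Let $z\in K$ have support $\sigma$, and put $x:=\pi_\X(\ell(z))$. We claim that $\|x-v\|<r_v+c$ for some $v\in\sigma$. Suppose not.

If $x\in\conv\sigma$, put $y':=x$ and $k:=d+1$. Otherwise, let $y'$ be a boundary point of $\conv\sigma$ on the segment from $\ell(z)$ to $x$, and put $k:=d$. In both cases $\|x-y'\|=d_\X(y')$, and $y'=\sum\lambda_vv$ is a combination of at most $k$ vertices. Let $V$ be its variance, $m:=\sum\lambda_vr_v$ and $q:=\sum\lambda_vr_v^2$. By \eqref{eq:var} and the Cauchy-Schwarz inequality,
\[
V<q+(1-2/k)\,m^2 .
\]
Indeed, $\frac12\sum_{v\ne w}\lambda_v\lambda_w(r_v+r_w)^2=q+m^2-2\sum\lambda_v^2r_v^2$, and the strict inequality is trivial for a single vertex. Our supposition gives $V+\|x-y'\|^2\ge q+2cm+c^2$. Hence
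\[
\|x-y'\|^2>A_k(m):=(m+c)^2-(2-2/k)\,m^2 .
\]
The function $A_k$ is concave. By (R2), $A_{d+1}\ge0$ at both ends of $[r_{\min},r_{\max}]$, hence on the whole interval. This rules out $k=d+1$.

For $k=d$, we use $\sum\lambda_v(r_v-r_{\min})(r_{\max}-r_v)\ge0$ to obtain
\[
V\le B(m):=(r_{\min}+r_{\max})\,m-r_{\min}r_{\max}+(1-2/d)\,m^2 .
\]
The function $B$ is convex and equals $4J_{d-1}^2m^2<(\tau-\epsilon)^2$ at both ends of the interval. By Lemma~\ref{lem:hull}, $\|x-y'\|\le\tau-\sqrt{(\tau-\epsilon)^2-B(m)}$. Thus
\[
\sqrt{A_d(m)}+\sqrt{(\tau-\epsilon)^2-B(m)}<\tau .
\]
The left side is concave in $m$, and it is at least $\tau$ at both ends by (R3). This contradiction proves the claim.

The maximum of $r_v+c-\|\pi_\X(\ell(z))-v\|$ over the support of $z$ is therefore a positive lower semicontinuous function on the compact space $K$. So it exceeds some $\gamma\in(0,c)$. Lemma~\ref{lem:criterion} now applies with $\eta=0$, $\phi=\pi_\X$, $\rho_v=r_v+c-\gamma$ and $\kappa=\delta+\gamma$. Condition (b) holds because $\kappa<r_{\min}$ and $\rho_v+\kappa=r_v+r_{\min}$.
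\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cech}]
Assume the two conditions. Every simplex lies in a closed ball of some common radius $r'\in(0,r)$. So every combination of its vertices has variance at most $r'^2$. Put $\eta:=\tau-\Phi_{r'}(\tau-\epsilon)$, and note that $\eta<r-\delta$. By Lemma~\ref{lem:hull}, $\ell$ maps the complex into $\{d_\X\le\eta\}$. So Lemma~\ref{lem:criterion} applies with $f=\ell$ and $\rho_v=\kappa=r$: condition (a) follows from \eqref{eq:var}, and in (b) all the balls contain $y$.

If $r>\tau-\epsilon$, take $\X=\{\pm\tau e\}$ and $\cX=\X\cup\{\pm(\tau-\epsilon)e\}$. The complex has one or three components, while $\X$ has two.

Suppose that only the second condition fails. Choose $u<r$ so close to $r$ that $t:=\tau-\Phi_u(\tau-\epsilon)$ and $\gamma:=\sqrt{r^2-u^2}$ satisfy $t-\gamma>\max\{r-\delta,0\}$. Let $\X:=\overline{\B(0,M)}\setminus C$ with $M$ large. Then $\X\simeq S^{d-1}$, and its $\mu$-reach is at least $\tau$ by the end of Appendix~\ref{app:extremal}. Put
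\[
c:=-\gamma e,\qquad\Pi:=\{x\in e^\perp:u\le\|x\|\le M\},\qquad Z:=(\X\setminus\B(c,r))\cup\Pi .
\]
By Claim~\ref{cl:cone}, $d_\X\le\epsilon$ on $\Pi$, and every point of $Z$ is at distance at least $r$ from both $c$ and $He$. A point of $\X$ is at distance at least $t-\gamma>r-\delta$ from $c$. Moving away from $c$ shows that its distance to $Z$ is less than $\delta$. The balls $\B(p,r)$, $p\in Z$, cover the sphere $\partial\B(0,M)$ and its equatorial disk in $e^\perp$.

By compactness, some finite $\cX\subset Z$ is admissible and has the same covering property. The sphere and the disk separate the uncovered points $c$ and $He$ from each other and from infinity. By Alexander duality, $H_{d-1}$ of $\bigcup_{p\in\cX}\B(p,r)$ has rank at least $2$. By the nerve theorem for convex open sets, the same holds for $\Cech(\cX,r)$. So $\Cech(\cX,r)\not\simeq\X$.

Finally, the maximum of $\Phi_r(\tau-\epsilon)+r$ over $0<r\le\tau-\epsilon$ is $\sqrt{1+\mu^2}\,(\tau-\epsilon)$. It is attained at $r=(\tau-\epsilon)/\sqrt{1+\mu^2}$.
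\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allscales}]
As in \cite{Tight}, we combine counterexamples for different scales. Let $s_1:=2(\tau+\epsilon+\delta)$. By Theorem~\ref{thm:rips} and compactness, there are $N$ admissible pairs with connected targets such that, for each $s\in[2\delta,s_1]$, one of their complexes has $H_d\ne0$. Add two more pairs: a segment of length $4\delta$ sampled at its endpoints and midpoint, and two points at distance $2\tau$ sampled by themselves. Translate the $N+2$ pairs so that they are more than $s_1$ apart. Their union is admissible, and its target has $N+3$ components.

For $s\in[2\delta,s_1]$, the complex has $H_d\neq0$. For $s<2\delta$, it has at least $N+4$ components. For $s>s_1$, each of the $N+2$ samples spans a connected subcomplex, so it has at most $N+2$ components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
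If $\mu\le\mu_d$, then no $r$ satisfies the conditions, by \eqref{eq:mud}. We apply Corollary~\ref{cor:allscales} with $\epsilon=0$.

Let $\mu>\mu_d$. By continuity, it suffices to find $r$ for which (R1)--(R3) hold strictly at $\epsilon=\delta=0$. Conditions (R1) and (R2) are strict for small $r$. As $r\to0$, we have $\tau-\Phi_u(\tau)=\nu u+o(r)$, while $\Phi_u(s)$ is proportional to $r$. So it suffices to show $\Phi_u(s)>\nu u$. If $\nu s\ge u$, this is the inequality $2\nu J_{d-1}<1$, which is $\mu>\mu_d$. Otherwise $\nu<J_{d-1}<1/\sqrt2$. Then $\mu>\nu$ and $\sqrt{s^2-u^2}>u$, which gives the inequality again.
\end{proof}

\end{document}
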